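\documentclass[11pt]{article}
\usepackage[a4paper,textwidth=425bp,textheight=660bp,centering]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[compact]{titlesec}
\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection.}{0.6em}{}[.]
\titleformat{\subsection}[runin]{\normalfont\itshape}{\thesubsection.}{0.6em}{}[.]
\titleformat{\paragraph}[runin]{\normalfont\itshape}{}{0pt}{}[.]
\titlespacing*{\section}{0pt}{1.2\baselineskip}{0.8em}
\titlespacing*{\subsection}{0pt}{0.9\baselineskip}{0.8em}
\titlespacing*{\paragraph}{0pt}{0.55\baselineskip}{0.8em}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

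\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\dif}{\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bfseries Completeness of the log-determinant inequalities\\for Hilbert-valued martingales\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how a martingale $M_n$ can be positioned relative to its predictable covariance $V_n$ when only the eigenvalues of $V_n$ are prescribed. In high dimension and for small increments, the largest probability of reaching a neighbourhood of a state $(m,V)$, up to rotation, has the exact exponential rate
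\[
 \sup_{\rho\notin[-\norm V_\op,\,0]}\ \tfrac12\big\{\ip m{(V+\rho I)^{-1}m}-\log\det(I+\rho^{-1}V)\big\}.
\]
The log-determinant inequalities therefore generate every rotation-invariant tail bound at this scale, once negative regularisation parameters are admitted. The negative parameters are needed, and improve on the method of mixtures at leading order.

Two further theorems remove the assumption of high dimension. For every trace-class $V$, the intersection of the classical log-determinant ellipsoids is, up to a universal constant, the smallest convex equivariant confidence region for sub-Gaussian martingales. In fixed dimension, and for bounded increments, we give a necessary and sufficient integral test for spectral boundaries of $\norm{V_n^{-1/2}M_n}$, under a mild restriction on the condition number. It identifies the lower-order terms in the multivariate self-normalised law of the iterated logarithm.
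\end{abstract}

\section{Introduction}
Consider a real martingale that starts at zero, has increments bounded by one and has predictable variance $V_n$. By Freedman's inequality \cite{freedman}, it reaches the level $m>0$ while $V_n\le v$ with probability at most $\exp\{-vh(m/v)\}$, where
\[
 h(u)=(1+u)\log(1+u)-u .
\]
For $\sqrt v\ll m\ll v$ the exponent is asymptotic to $m^2/(2v)$, and the simple random walk attains it. In one dimension, choosing the conditional variances adaptively gains nothing at this scale.

In a Hilbert space it does, because the past can decide the orientation of the covariance $V_n$. The standard bounds pay for this with a log-determinant. For sub-Gaussian increments and fixed $\rho>0$, the statistic
\[
 L_\rho(M_n,V_n)=\tfrac12\ip{M_n}{(V_n+\rho I)^{-1}M_n}-\tfrac12\log\det(I+\rho^{-1}V_n)
\]
ever exceeds $y$ with probability at most $e^{-y}$ \cite{dlp,abbasi}. Janz \cite{janz} proved the corresponding Bennett inequality for general bounded increments. Other bounds use the condition number \cite{wwr} or variational arguments \cite{cr}, and examples show that some price for adaptivity is unavoidable \cite{laiwei,khamaru,lattimore,cqrz}. Behind this literature lies one question. Given the eigenvalues of $V_n$, where can $M_n$ lie relative to the eigenvectors, and with what probability?

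Our main result, Theorem~\ref{thm:ldp}, answers it exactly in high dimension. If $V$ has effective rank of order $N$ and the increments are small, the largest probability of coming near a rotation of $(m,V)$ is
\[
 \exp\Big\{-\sup_{\rho\notin[-\norm V_\op,\,0]}L_\rho(m,V)+o(N)\Big\}.
\]
The positive values of $\rho$ give the known inequalities. The negative values give a second family, which does not follow from directional exponential-moment bounds. The theorem says that there is no third family. Its proof combines a martingale that makes all these inequalities tight at once with a matrix lemma from the circle of ideas around L\"owner's theorem.

Theorem~\ref{thm:region} is a non-asymptotic counterpart, valid for every trace-class spectrum. It shows that any convex, rotation-equivariant confidence region contains a universal multiple of $\{m:\sup_{\rho>0}L_\rho(m,V)\le y\}$. This gives two-sided bounds for all statistics $\ip{M_n}{f(V_n)M_n}$ (Corollary~\ref{cor:filters}).

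Theorem~\ref{thm:test} treats fixed dimension $d$ and infinite time, where it gives an integral test of Kolmogorov--Erd\H os type. Writing $D_n=\log\det(V_n/\lmin(V_n))$ and $l_n=\log\log\lmin(V_n)$, one consequence is that
\[
 \norm{V_n^{-1/2}M_n}^2\le D_n+2l_n+d\log(D_n+l_n)+a\log l_n
\]
holds eventually, for all bounded-increment martingales with $\lmin(V_n)\to\infty$, if and only if $a>2$. Here the times considered are those at which the condition number is at most $\exp\{\lmin(V_n)^{1/4}\}$.

All three theorems concern rotation-invariant bounds in the range where deviations are of Gaussian type. We do not determine the optimal bounds in the Poisson range of Bennett's inequality.

\section{Preliminaries}\label{sec:prelims}
We fix notation, state the two known inequalities that we use, and show that examples may be built from Gaussian steps.

\subsection{Covariance spectra}
Hilbert spaces are real and separable, $\BB$ is the closed unit ball, and $(x\otimes x)u=\ip xux$. Martingales are square-integrable and start at zero. Their increments are $X_n$, and $V_n=\sum_{i\le n}\E[X_i\otimes X_i\mid\cF_{i-1}]$.

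Let $V$ be positive and trace-class, with eigenvalues $\lambda_1(V)\ge\lambda_2(V)\ge\cdots$. Write $V\cong V'$ if $V'=OVO^*$ for an orthogonal $O$, and put $d_V(t)=\#\{j:\lambda_j(V)>t\}$. The spectral measure $\nu_{m,V}$ gives each eigenvalue of $V$ the squared norm of the projection of $m$ onto its eigenspace. The class of $V$ and the measure $\nu_{m,V}$ determine $(m,V)$ up to a simultaneous rotation. For $\rho\notin[-\norm V_\op,0]$, define $\ell_\rho(V)=\frac12\log\det(I+\rho^{-1}V)$ and
\begin{equation}\label{eq:L}
 L_\rho(m,V)=\frac12\ip m{(V+\rho I)^{-1}m}-\ell_\rho(V)=\frac12\int\frac{\nu_{m,V}(\dif t)-d_V(t)\,\dif t}{t+\rho}.
\end{equation}

\subsection{The log-determinant inequalities}
Fix $\rho>0$ and $y\ge0$, and write $R_{n,\rho}=\norm{(V_n+\rho I)^{-1/2}M_n}$. Call $M$ \emph{sub-Gaussian} if $\log\E[e^{\ip\theta{X_n}}\mid\cF_{n-1}]\le\frac12\ip\theta{(V_n-V_{n-1})\theta}$ for all $\theta$ and $n$. For such martingales, Gaussian mixing \cite{dlp,abbasi} gives
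\begin{equation}\label{eq:gauss}
 \PP\{\exists n: \tfrac12R_{n,\rho}^2>y+\ell_\rho(V_n)\}\le e^{-y};
\end{equation}
see \cite[Thm.~3.1]{oliveira} for this form. For increments bounded in norm by one, Janz \cite{janz} proves
\begin{equation}\label{eq:bennett}
 \PP\{\exists n:\rho h(R_{n,\rho}/\sqrt\rho)>y+\ell_\rho(V_n)\}\le e^{-y}
\end{equation}
and its relaxation
\begin{equation}\label{eq:bernstein}
 \PP\Big\{\exists n:R_{n,\rho}>\sqrt{2(y+\ell_\rho(V_n))}+\frac{y+\ell_\rho(V_n)}{3\sqrt\rho}\Big\}\le e^{-y}.
\end{equation}

\subsection{Gaussian steps and bounded increments}
Gaussian steps can be replaced by bounded ones without changing the covariance.

\begin{lemma}\label{lem:bounded}
Let $c,\epsilon>0$. Suppose that, given the past, each increment of $M$ is either centred Gaussian or bounded in norm by $c$. Then $(M,V)$ can be coupled with a martingale $M'$ with increments bounded by $c$, and with finite stopping times $\sigma_0<\sigma_1<\cdots$, so that $V'_{\sigma_n}=V_n$ for all $n$ and $\E\sup_n\norm{M'_{\sigma_n}-M_n}^2\le\epsilon$.
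\end{lemma}

\begin{proof}
Copy the bounded steps. If step $n$ is Gaussian with covariance $W=\sum_jw_je_j\otimes e_j$, generate it as $J^{-1/2}\sum_{i\le J}\sum_j\sqrt{w_j}\,\xi_{ij}e_j$ with independent standard normal $\xi_{ij}$. Let $M'$ take the $J$ steps $J^{-1/2}\sum_j\sqrt{w_j}\,\tau(\xi_{ij})e_j$, where $\tau$ truncates at $\pm J^{1/4}$ and rescales to unit variance. Each has covariance $W/J$ and squared norm $O(J^{-1/2}\tr W)$. The total error is conditionally centred, with mean square $\tr W\cdot\E(\xi-\tau(\xi))^2$. Choose $J$ predictably so that the steps are bounded by $c$ and this mean square is at most $2^{-n-2}\epsilon$. Doob's inequality completes the proof.
\end{proof}

\section{Optimal bounds for a prescribed spectrum}\label{sec:main}
We first state the exact high-dimensional rate, then the non-asymptotic theorem, and then compare both with earlier lower bounds.

Let $V^{(N)}$ be positive trace-class operators on spaces $\cH_N$. Assume that, as $N\to\infty$:
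\begin{enumerate}
\item[(i)] $N^{-1}d_{V^{(N)}}$ converges in $L^1(0,\infty)$ to a nonzero, nonincreasing function $p$;
\item[(ii)] the spectrum of $V^{(N)}$ converges in the Hausdorff metric to a compact set $\Sigma$;
\item[(iii)] $\lambda_k(V^{(N)})\to\Lambda:=\max\Sigma$ for each fixed $k$.
\end{enumerate}
Condition (iii) is automatic if $p>0$ on $(0,\Lambda)$. Fix $c_N>0$ with $c_N\sqrt N\to0$. Give the finite measures on $[0,\Lambda+1]$ the weak topology, and for a Borel set $\cA$ of them put
\[
 P_N(\cA)=\sup_M\ \PP\{\exists n:V_n\cong V^{(N)},\ N^{-1}\nu_{M_n,V_n}\in\cA\},
\]
the supremum being over all martingales in $\cH_N$ with increments bounded by $c_N$. Define
\[
 \cI(\nu)=\sup_{\rho\notin[-\Lambda,0]}\ \frac12\int_{[0,\Lambda]}\frac{\nu(\dif t)-p(t)\,\dif t}{t+\rho}
\]
if $\nu$ is supported by $\Sigma$, and $\cI(\nu)=\infty$ otherwise. This function is lower semicontinuous. Letting $\rho\to\infty$ shows that it is nonnegative, and taking $\rho=1$ shows that its level sets are compact.

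\begin{theorem}\label{thm:ldp}
Under (i)--(iii), for every Borel set $\cA$,
\[
 -\inf_{\cA^\circ}\cI\le\liminf_{N\to\infty}\frac{\log P_N(\cA)}N\le\limsup_{N\to\infty}\frac{\log P_N(\cA)}N\le-\inf_{\overline\cA}\cI .
\]
\end{theorem}

The proof is in Section~\ref{sec:proof-ldp}. The extremal martingale takes small isotropic steps and never again moves in the direction of a step it has taken. Its spectral measure is then close to $Np(t)\,\dif t$, at which every $L_\rho$ vanishes. One more step, of bounded rank, leads from there to any given $\nu$. Its cost, minimised over orientations, is exactly $N\cI(\nu)$ to leading order.

\begin{remark}[The price of adaptivity]
Suppose that $V^{(N)}$ has finitely many distinct eigenvalues $\beta_j$, with multiplicities $Np_j$. For a Gaussian vector with covariance $V^{(N)}$, Cram\'er's rate at $\nu=\sum_j\mu_j\delta_{\beta_j}$ can be written as
\[
 \sum_j\ \sup_{\rho\notin[-\beta_j,0]}\frac12\Big\{\frac{\mu_j}{\beta_j+\rho}-p_j\log\Big(1+\frac{\beta_j}\rho\Big)\Big\}.
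\]
The whole effect of adaptivity is to move the supremum outside the sum.
\end{remark}

\begin{remark}[Operator monotone functions]
By L\"owner's theorem \cite{lowner}, the functions $t\mapsto(t+\rho)^{-1}$, $\rho\notin[-\Lambda,0]$, generate the closed cone of continuous operator decreasing functions on $[0,\Lambda]$. Hence a measure $\nu$ on $\Sigma$ can be approached at no exponential cost exactly when $\int\phi\,\dif\nu\le\int\phi p\,\dif t$ for all such $\phi$.
\end{remark}

The constraints with $\rho<0$ use the fact that $V_n$ is the true covariance. They fail for variance proxies, as $M=0$ and $V=I$ show. They nevertheless improve upper bounds.

\begin{example}[One small eigenvalue]
Let $V^{(N)}=\diag(\kappa,\dots,\kappa,1)$ on $\R^N$, with $\kappa>1$, and let $\nu=\mu\delta_1+\mu'\delta_\kappa$. Letting $\rho\to\pm\infty$ shows that $\cI(\nu)=0$ requires $\mu+\mu'=\kappa$. With $u=\kappa/\rho$, the constraints then read $\mu(1-1/\kappa)\le(\kappa+u)h(u)/u^2$. The largest value of $\int t^{-1}\nu(\dif t)$ on the zero set of $\cI$ is therefore
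\[
 r(\kappa)=1+\inf_{u>-1,\ u\neq0}\frac{(\kappa+u)h(u)}{u^2}.
\]
The worst-case probability that $\norm{V_n^{-1/2}M_n}^2>xN$ is exponentially small for $x>r(\kappa)$, and is not for $x<r(\kappa)$. Positive $\rho$ alone give the threshold $\inf_{u>0}(1+\kappa/u)\log(1+u)$. At $\kappa=3$ this exceeds $2.74$, whereas $r(3)\le5/2$. For a Gaussian vector the threshold is $1$.
\end{example}

\subsection{The smallest confidence region}
Fix a nonzero positive trace-class $V$. An \emph{equivariant region} assigns a closed convex set $\cC(V')$ to each $V'\cong V$, with $\cC(OV'O^*)=O\cC(V')$ for all orthogonal $O$. It has \emph{level} $y$ for a class of martingales if every member of the class satisfies
\[
 \PP\{\exists n:V_n\cong V,\ M_n\notin\cC(V_n)\}\le e^{-y}.
\]
The intersection of the log-determinant ellipsoids is the equivariant region
\[
 \cK_y(V)=\{m:L_\rho(m,V)\le y\text{ for every }\rho>0\}.
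\]

\begin{theorem}\label{thm:region}
There are universal constants $c_0>0$ and $y_0\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] For $y\ge0$, the region $6\cK_y$ has level $y$ for sub-Gaussian martingales. If the dimension is finite and $\lambda=\lmin(V)>0$ satisfies $\lambda\ge y+\ell_\lambda(V)$, it also has level $y$ for martingales with increments bounded by one.
\item[(b)] Let $y\ge y_0$. If an equivariant region $\cC$ has level $y$ for sub-Gaussian martingales, or for martingales with increments bounded by some fixed $c>0$, then
\[
 \cC(V)\supseteq c_0\,\cK_y(V).
\]
\end{enumerate}
\end{theorem}

Part (a) is a union bound, and the content is part (b); see Section~\ref{sec:proof-region}. For quadratic statistics the optimal bound is explicit.

\begin{corollary}\label{cor:filters}
Let $f\ge0$ be bounded on the spectrum of $V$, and let $y\ge y_0$. The smallest $b$ for which $\{m:\ip m{f(V)m}\le b\}$ has level $y$ for sub-Gaussian martingales is, up to universal factors,
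\[
 y\,\norm{Vf(V)}_\op+\int_0^\infty d_V(t)\,\norm{Vf(V)(V+tI)^{-1}}_\op\,\dif t .
\]
\end{corollary}

For $\norm{M_n}^2$ this is of order $y\norm V_\op+\tr V$. For $\norm{V_n^{-1/2}M_n}^2$ in $\R^d$ it is of order $y+d+\log\det(V/\lmin(V))$. For $R_{n,\rho}^2$ it is of order $y+\ell_\rho(V)$ whenever $V$ has an eigenvalue in $[\rho/2,2\rho]$. The determinant terms in these bounds are thus necessary spectrum by spectrum.

\subsection{Comparison with related lower bounds}
Lai and Wei \cite{laiwei} showed by example that least squares pays a logarithmic price under an adaptive design. Khamaru et al.\ \cite{khamaru}, Lattimore \cite{lattimore} and Hu and Simchi-Levi \cite{hu} construct adaptive designs under which confidence intervals must be wider than under fixed designs. Some of those results apply to arbitrary estimators, whereas ours concern the pair $(M_n,V_n)$. Whitehouse, Wu and Ramdas \cite{wwr} give an example matching their condition-number rate up to constants. Chen, Qian, Rakhlin and Zhivotovskiy \cite[Thm.~7]{cqrz} show that the squared radius can grow linearly in time when $d\ge2$. Their steps are orthogonal to $V_n^{-1}M_n$, a self-normalised form of tangential motion \cite{cox}, and we borrow this device in Section~\ref{sec:proof-test}. These works each treat a particular statistic. Theorems~\ref{thm:ldp} and~\ref{thm:region} take the spectrum as given and describe the possible positions of the whole vector.

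Two of our tools have counterparts in interpolation theory, where $\ip m{(V+\rho I)^{-1}m}$ is a quadratic $K$-functional. Lemma~\ref{lem:matrix} is an analogue of Ameur's exact Calder\'on theorem for Hilbert couples \cite{ameur}, with a bounded spectral interval and an additive defect. The allocation \eqref{eq:allocation} is an elementary case of $K$-divisibility \cite{bk}. We prove both directly.

\section{An integral test for the self-normalised radius}\label{sec:test}
We now fix $\cH=\R^d$ and let the spectrum vary. With $\kappa(V)=\lambda_1(V)/\lmin(V)$, put
\[
 \cD=\{V:\lmin(V)\ge1,\ \log\kappa(V)\le\lmin(V)^{1/4}\}.
\]
For increments bounded by one, $V_n\in\cD$ as soon as $\lmin(V_n)\ge1\vee\log^4n$. A \emph{spectral boundary} is a Borel function $\Phi\ge1$ of the eigenvalues of a positive-definite matrix that changes by at most a fixed additive constant when each eigenvalue is multiplied by a factor in $[1/2,2]$. This implies
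\begin{equation}\label{eq:growth}
 \Phi(V)=O(\lmin(V)^{1/4}),\qquad V\in\cD.
\end{equation}
Define
\begin{gather*}
 s(V)=\frac{\lmin(V)}{\Phi(V)},\qquad w(V)=\det\big(V/s(V)\big)^{1/2}e^{-\Phi(V)/2},\\
 w_k=\sup\{w(V):V\in\cD,\ 2^k\le s(V)<2^{k+1}\},\qquad k\ge0,
\end{gather*}
with $\sup\emptyset=0$. By \eqref{eq:growth}, $s(V)$ is at least a constant times $\lmin(V)^{3/4}$ on $\cD$, and each $w_k$ is finite.

\begin{theorem}\label{thm:test}
Let $\Phi$ be a spectral boundary. Call $n$ a crossing time if $V_n\in\cD$ and $\norm{V_n^{-1/2}M_n}^2>\Phi(V_n)$.
\begin{enumerate}
\item[(a)] If $\sum_kw_k<\infty$, then every martingale with increments bounded by one has finitely many crossing times, almost surely on $\{\lmin(V_n)\to\infty\}$.
\item[(b)] If $\sum_kw_k=\infty$, then some martingale with increments bounded by one almost surely has $\lmin(V_n)\to\infty$ and infinitely many crossing times.
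\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof-test}. Part (a) uses only \eqref{eq:bennett} at the scales $\rho=2^k$, so these inequalities certify every valid spectral boundary.

\begin{corollary}\label{cor:lil}
Let $a\ge0$, $D=\log\det(V/\lmin(V))$ and $l=\log\log(e^e\vee\lmin(V))$. The boundary
\[
 \Phi(V)=D+2l+d\log(D+l)+a\log l
\]
falls under case (a) of Theorem~\ref{thm:test} if $a>2$, and under case (b) if $a\le2$.
\end{corollary}

\begin{proof}
We have $w=e^{D/2}\Phi^{d/2}e^{-\Phi/2}\asymp e^{-l}l^{-a/2}$, since $\Phi\asymp D+l$. On $\cD$, $\log s(V)\asymp\log\lmin(V)$ for large $\lmin(V)$. Hence $w_k\asymp k^{-1}(\log k)^{-a/2}$.
\end{proof}

\begin{remark}[Earlier laws of the iterated logarithm]
For $V=tI$ the critical boundary is $2\log\log t+(d+2)\log\log\log t$, as in the classical test \cite{erdos,ito}. Mixture arguments for the scalar test appear in \cite{rs,sasai}. For matrix normalisers, Janz \cite{janz} proves the upper bound $(1+o(1))(D+2l)$ on the wider range $D=o(\lmin)$, improving on \cite{wwr}. Corollary~\ref{cor:lil} supplies the next two terms and the converse.
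\end{remark}

\section{Proofs of the main results}
The three theorems are proved in turn. Four auxiliary lemmas are proved in the appendices.

\subsection{The exact rate (Theorem~\ref{thm:ldp})}\label{sec:proof-ldp}
The upper bound needs a tail inequality for either sign of $\rho$; it is proved in Appendix~\ref{app:negative}.

\begin{lemma}\label{lem:negative}
Let $M$ have increments bounded by $c$. Let $\Lambda,\tau,r>0$, let $\rho$ be at distance $\gamma>0$ from $[-\Lambda,0]$, and suppose that $\epsilon=\max\{cr/\gamma,c/\sqrt\gamma\}\le1$. The probability that some $n$ satisfies
\[
 \norm{V_n}_\op\le\Lambda,\qquad\tr V_n\le\tau,\qquad\max_{i<n}\norm{M_i}\le r,\qquad L_\rho(M_n,V_n)\ge x
\]
is at most $\exp\{-e^{-4\epsilon}x+\epsilon\tau/\gamma\}$.
\end{lemma}

\paragraph{Upper bound}
Let $\cA$ be closed and $0<x<\inf_{\cA}\cI$. Apply \eqref{eq:bernstein} to $M/c_N$ with $\rho=c_N^{-2}$ and $y=xN$. Since $2\ell_1(V)\le\tr V$ and $\tr V^{(N)}=O(N)$, there is a constant $r$ such that, outside an event of probability $e^{-xN}$, we have $\max_{i\le n}\norm{M_i}\le r\sqrt N$ whenever $V_n\cong V^{(N)}$.

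The measures in $\cA$ of mass at most $r^2$ form a compact set. Let $\nu$ be one of them. If $\nu$ is not supported by $\Sigma$, then by (ii) it has a neighbourhood that cannot be visited for large $N$. Otherwise, by \eqref{eq:L} and (i), there are $\rho\notin[-\Lambda,0]$ and a neighbourhood of $\nu$ on which $L_\rho(M_n,V_n)\ge xN$ for large $N$. Apply Lemma~\ref{lem:negative} with a slightly larger $\Lambda$, with $\tau=\tr V^{(N)}$ and with radius $r\sqrt N$. Then $\epsilon\to0$, and the probability of a visit is at most $e^{-xN+o(N)}$, uniformly in $M$. A finite subcover gives $P_N(\cA)\le e^{-xN+o(N)}$.

\paragraph{The matrix lemma}
The lower bound rests on the following statement.

\begin{lemma}\label{lem:matrix}
Let $A$ and $B$ be positive-definite matrices on $\R^K$ and $\R^J$ with norms at most $\Lambda$. Let $a\in\R^K$, $b\in\R^J$ and $\omega>0$. Write $G_A(\rho)=\ip a{(A+\rho I)^{-1}a}$ and $G_B(\rho)=\ip b{(B+\rho I)^{-1}b}$, and suppose that
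\[
 G_B(\rho)\le G_A(\rho)+\omega,\qquad\rho\notin[-\Lambda,0].
\]
Then there is an orthogonal $O$ on $\R^{K+J}$ for which
\[
 W=O(B\oplus\Lambda I_K)O^*-A\oplus0,\qquad z=O(b\oplus0)-a\oplus0
\]
satisfy $z\otimes z\preceq\omega W$.
\end{lemma}

\begin{proof}
The orthogonal group is compact, so it suffices to prove the conclusion for every larger value of $\Lambda$. After scaling, we may thus assume that $\Lambda=1$ and $A,B\prec I$. By continuity the hypothesis also holds at $\rho=0$ and $\rho=-1$. Define the quadratic form
\[
 q_A(u,s)=\ip{u+sa}{(I-A)^{-1}(u+sa)}-\norm u^2,\qquad u\in\R^K,\ s\in\R,
\]
and define $q_B$ likewise. These forms are strictly convex in their first argument. Diagonalising $A$ gives $q_A(0,1)=-G_A(-1)$ and
\begin{equation}\label{eq:qmin}
 \min_u\{q_A(u,s)+\gamma\norm u^2\}=-s^2G_A\Big(\frac\gamma{1-\gamma}\Big),\qquad\gamma\ge0,
\end{equation}
where $G_A(\infty)=0$; the same holds for $B$. Note that $\gamma/(1-\gamma)\notin[-1,0)$.

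We claim that some contraction $T:\R^J\to\R^K$ satisfies
\begin{equation}\label{eq:contraction}
 q_A(Tw,s)-q_B(w,s)-\omega s^2\le0\qquad\text{for all }(w,s).
\end{equation}
Let $H(T)$ be the matrix of the form on the left. For $Y\succeq0$, the function $\tr(YH(T))$ is convex in $T$ and linear in $Y$. By the minimax theorem and continuity, it suffices to show that its minimum over contractions is nonpositive for each $Y\succ0$. By Lagrange duality, with $T=0$ strictly feasible, this minimum equals the unconstrained minimum of
\[
 \tr(YH(T))+\tr\big(X(T^*T-I)\big)
\]
for some $X\succeq0$. Diagonalise $X$ and the upper-left $J\times J$ block of $Y$ simultaneously by congruence, and take the Schur complement of that block. This gives a basis $w_1,\dots,w_J$ of $\R^J$, numbers $\gamma_i\ge0$ and reals $s_0,\dots,s_J$ with
\[
 X=\sum_{i=1}^J\gamma_i\,w_i\otimes w_i,\qquad Y=(0,s_0)\otimes(0,s_0)+\sum_{i=1}^J(w_i,s_i)\otimes(w_i,s_i).
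\]
The Lagrangian is then $s_0^2\{G_B(-1)-G_A(-1)-\omega\}\le0$ plus
\[
 \sum_{i=1}^J\Big[\big\{q_A(Tw_i,s_i)+\gamma_i\norm{Tw_i}^2\big\}-\big\{q_B(w_i,s_i)+\gamma_i\norm{w_i}^2\big\}-\omega s_i^2\Big].
\]
The vectors $Tw_i$ can be chosen independently. By \eqref{eq:qmin}, the minimum of the $i$th term is at most $s_i^2\{G_B(\rho_i)-G_A(\rho_i)-\omega\}\le0$, where $\rho_i=\gamma_i/(1-\gamma_i)$. This proves \eqref{eq:contraction}.

Choose $O$ so that $O(w\oplus0)=Uw:=Tw\oplus(I-T^*T)^{1/2}w$. Then $W=I-A\oplus0-U(I-B)U^*$. Given $\xi\in\R^{K+J}$ and $s\in\R$, put $w=(I-B)U^*\xi-sb$. Expanding both sides shows that
\begin{align*}
 \ip\xi{W\xi}+2s\ip z\xi
 &=\ip\xi{(I-A\oplus0)\xi}-2\ip\xi{Uw+s(a\oplus0)}+q_B(w,s)+\norm w^2.
\end{align*}
By completing the square, the first two terms on the right add up to at least $-q_A(Tw,s)-\norm w^2$. With \eqref{eq:contraction} this yields $\ip\xi{W\xi}+2s\ip z\xi+\omega s^2\ge0$ for all $\xi$ and $s$, which is the conclusion.
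\end{proof}

\paragraph{Lower bound: discretisation}
Let $\cA$ be open, let $\nu\in\cA$ have $\cI(\nu)<\infty$, and fix $\epsilon>0$. Multiplying the integral in the definition of $\cI$ by $\rho$ and letting $\rho\downarrow0$ shows that $\nu(\{0\})=0$. Split $(0,\Lambda]$ into short intervals closed on the right, and move the mass of each to the largest point of $\Sigma$ in it. The new measure still lies in $\cA$. Its rate is no larger, because $(t+\rho)^{-1}$ decreases in $t\in[0,\Lambda]$ for both signs of $\rho$. We may therefore assume that $\nu=\nu_{b,B}$ with $B=\diag(\beta_1,\dots,\beta_J)$ and distinct $\beta_j\in\Sigma\setminus\{0\}$.

Take $\delta>0$ small with $\Lambda/\delta$ an integer. Put $\alpha_k=\int_{k\delta}^{(k+1)\delta}p$ for $1\le k\le K$, where $K$ is the last index with $\alpha_k>0$. Let $A=\diag(k\delta)_{k\le K}$ and $a=(\sqrt{\alpha_k})_{k\le K}$. By the same monotonicity, $G_A(\rho)\ge\int_\delta^\Lambda p(t)(t+\rho)^{-1}\dif t$. We claim that, for all small $\delta$,
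\[
 G_B(\rho)-G_A(\rho)\le\omega:=2\cI(\nu)+2\epsilon,\qquad\rho\notin[-\Lambda,0].
\]
For $\rho<-\Lambda$ this is clear, since the omitted integral over $(0,\delta)$ is negative. Choose $\rho_0>0$ with $G_B(0)\le G_B(\rho_0)+\epsilon$, and take $\delta$ so small that $\int_0^\delta p\le\epsilon\rho_0$. For $\rho\ge\rho_0$ the omitted integral is at most $\epsilon$. For $0<\rho<\rho_0$, comparison with $\rho_0$ costs a further $\epsilon$. This proves the claim. Let $O,W,z$ be given by Lemma~\ref{lem:matrix}.

By (ii) and (iii), $V^{(N)}\cong B_N\oplus V'$, where $B_N$ is a diagonal matrix of size $J+K$ converging to $B\oplus\Lambda I_K$. Put
\[
 d_k=\Big\lfloor\frac1\delta\int_{k\delta}^{(k+1)\delta}d_{V'}(t)\,\dif t\Big\rfloor-k,\qquad1\le k\le K.
\]
These integers are strictly decreasing, $d_k\le d_{V'}(k\delta)$, and $d_k/N\to\alpha_k/\delta$.

\paragraph{Lower bound: construction}
Fix $q<1$ close to one and a subspace $E_1$ of dimension $d_1$. At step $k\le K$, take a Gaussian increment $X_k$ with covariance $q\delta P_{E_k}$, where $P_E$ is the orthogonal projection onto $E$. If $k<K$, choose $E_{k+1}\subset E_k\cap X_k^\perp$ of dimension $d_{k+1}$. The $X_k$ are mutually orthogonal, $X_k$ is an eigenvector of $V_K$ with eigenvalue $qk\delta$, and $\norm{X_k}^2/N\to q\alpha_k$ in probability.

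Let $F$ have the orthonormal basis formed by the $X_k/\norm{X_k}$ and by $J$ vectors of $E_1^\perp$. Then $F$ is invariant under $V_K$ and contains $M_K$. In this basis,
\[
 V_K|_F=q(A\oplus0),\qquad M_K/\sqrt N\to\sqrt q\,(a\oplus0)\quad\text{in probability}.
\]
We take one more Gaussian step, with conditionally independent components in $F$ and $F^\perp$.

On $F$, use the covariance $OB_NO^*-q(A\oplus0)$. It converges to
\[
 W_\infty=qW+(1-q)\,O(B\oplus\Lambda I_K)O^*\succ0,
\]
so it is positive definite for large $N$. Since $q\,z\otimes z\preceq\omega W_\infty$, we have $q\ip z{W_\infty^{-1}z}\le\omega$. The dimension of $F$ is fixed. The Gaussian density therefore shows that $P_FM_{K+1}$ lies within distance one of $\sqrt{qN}\,O(b\oplus0)$ with probability at least $e^{-N\omega/2-o(N)}$. On this event, the contribution of $F$ to $N^{-1}\nu_{M_{K+1},V_{K+1}}$ converges to $q\nu$.

On $F^\perp$, the eigenvalues of $V_K$ belong to $\{0,q\delta,\dots,qK\delta\}$, and at most $d_k\le d_{V'}(k\delta)$ of them are $qk\delta$ or more. Some rotation of $V'$ therefore dominates $V_K|_{F^\perp}$, and we use the difference as covariance. Its trace is $N\eta+o(N)$, where $\eta=\int_0^\Lambda p-q\int_\delta^\Lambda p>0$. By Markov's inequality, $F^\perp$ contributes mass at most $3\eta$ with conditional probability at least $1/2$.

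Now $V_{K+1}\cong V^{(N)}$. If $\delta$ and $1-q$ are small enough, the normalised spectral measure lies in $\cA$ with probability at least $e^{-N\omega/2-o(N)}$. As $\cA$ is open, Lemma~\ref{lem:bounded} shows that $P_N(\cA)$ is at least this large. Letting $\epsilon\downarrow0$ proves Theorem~\ref{thm:ldp}.\qed

\subsection{The smallest region (Theorem~\ref{thm:region})}\label{sec:proof-region}
We begin with the union bound and the explicit formula.

\begin{proof}[Proof of Theorem~\ref{thm:region}(a)]
Let $\rho_i=2^{-i}\norm V_\op$ for $i\ge0$; in the bounded case keep only those $\rho_i\ge\lmin(V)$. Apply \eqref{eq:gauss} or \eqref{eq:bernstein} at $\rho_i$ with $y+i+1$ in place of $y$. Since $\ell_{\rho_i}(V)\ge\frac12\log(1+2^i)\ge(i+1)/4$, we have $y+i+1+\ell_{\rho_i}\le5(y+\ell_{\rho_i})$, which in the bounded case is at most $5\rho_i$. Thus, with probability at least $1-e^{-y}$,
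\[
 R_{n,\rho_i}^2\le24\,(y+\ell_{\rho_i}(V))\qquad\text{for all $i$, whenever }V_n\cong V.
\]
For $\rho\le\rho_0$, the smallest retained $\rho_i\ge\rho$ satisfies $R_{n,\rho}^2\le3R_{n,\rho_i}^2$ and $\ell_{\rho_i}\le\ell_\rho$. For $\rho>\rho_0$, use $R_{n,\rho}^2\le2(\rho_0/\rho)R_{n,\rho_0}^2$ and $\rho_0\ell_{\rho_0}\le\rho\ell_\rho$. In both cases $R_{n,\rho}^2\le72(y+\ell_\rho)$.
\end{proof}

Let $V^J$ be the restriction of $V$ to the span of its first $J$ eigenvectors, with $J$ at most the rank. For $y>0$,
\begin{equation}\label{eq:truncate}
 \bigcup_J\cK_y(V^J)\subseteq\cK_y(V)\subseteq\overline{\bigcup_J2\cK_y(V^J)}.
\end{equation}
The first inclusion is immediate. For the second, $\rho\ell_\rho(V)\to0$ as $\rho\downarrow0$, so $\cK_y(V)$ is orthogonal to $\ker V$. It thus suffices to consider $m\in\cK_y(V)$ in the span of the first $i$ eigenvectors. If $J\ge i$ is large, then $\ell_\rho(V)\le\ell_\rho(V^J)+y$ for all $\rho\ge\lambda_i(V)$. For smaller $\rho$, the form $\ip m{(V+\rho I)^{-1}m}$ is at most twice its value at $\lambda_i(V)$. Hence $m\in2\cK_y(V^J)$.

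\begin{lemma}\label{lem:lp}
Let $V=\diag(\lambda_j)\succ0$ on $\R^d$ and $g\in[0,\infty)^d$. Put
\[
 G(t)=\max_jg_j\,(1\wedge t/\lambda_j),\qquad S=\int_0^\infty d_V(t)G(t)\frac{\dif t}t+2y\max_jg_j .
\]
Then $S/2\le\max_{m\in\cK_y(V)}\sum_jg_jm_j^2/\lambda_j\le4S$.
\end{lemma}

\begin{proof}
Write $\zeta_j=m_j^2/\lambda_j$ and $\phi_\rho(t)=1\wedge t/\rho$, so that $\phi_\rho(t)/2\le t/(t+\rho)\le\phi_\rho(t)$. By \eqref{eq:L}, each $m\in\cK_y(V)$ satisfies
\begin{equation}\label{eq:phi}
 \sum_j\zeta_j\phi_\rho(\lambda_j)\le2\int_0^\infty d_V(t)\phi_\rho(t)\frac{\dif t}t+4y,\qquad\rho>0.
\end{equation}
Since $G(s)\le(1+s/t)G(t)$, the least concave majorant of $G$ is at most $2G$. This majorant is a finite nonnegative combination of functions $\phi_\rho$ with total weight $\max_jg_j$. Taking the same combination in \eqref{eq:phi}, and using $g_j\le G(\lambda_j)$, gives the upper bound.

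For the lower bound, partition $(0,\infty)$ into sets $T_j$ on which the index $j$ attains the maximum in $G$. Put $\zeta_j=\frac12\int_{T_j}d_V(t)\phi_{\lambda_j}(t)\,\dif t/t$, and add $y$ at one index maximising $g_j$. Then $\sum_jg_j\zeta_j=S/2$. Since $\phi_\lambda(t)\phi_\rho(\lambda)\le\phi_\rho(t)$, the corresponding $m$ lies in $\cK_y(V)$.
\end{proof}

Corollary~\ref{cor:filters} follows from Theorem~\ref{thm:region}, \eqref{eq:truncate}, monotone convergence and this lemma with $g_j=\lambda_jf(\lambda_j)$.

\paragraph{Attainable means}
Consider martingales with a finite number $T$ of conditionally Gaussian steps, allowing external randomisation, together with an $\cF_T$-measurable orthogonal \emph{frame} $O$ such that $V_T=OVO^*$. Let $\cE(V)$ be the set of the resulting means $\E[O^*M_T]$. It contains zero, and it is convex by randomisation. It is invariant under orthogonal maps commuting with $V$. In particular, in an eigenbasis of $V$ we may change the sign or reduce the modulus of any coordinate. Two further rules hold.
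\begin{enumerate}
\item[(R1)] If $Q$ is orthogonal and $QVQ^*\preceq V'$, then $Q\cE(V)\subseteq\cE(V')$.
\item[(R2)] Let $E$ be a $k$-dimensional subspace of an eigenspace of $V$, and let $\delta>0$ and $x\in\cE(V)$. Then $P_{E^\perp}x+v\in\cE(V+\delta P_E)$ for all $v\in E$ with
\[
 \norm v^2\le\max\{\norm{P_Ex}^2+\delta(k-1)/2,\ \delta k/2\}.
\]
\end{enumerate}
For (R1), pass to the frame $OQ^*$ and add a Gaussian step with covariance $V'-QVQ^*$ in that frame. For (R2), add a Gaussian step $\xi$ with covariance $\delta P_E$ in the current frame. Then turn the frame inside $E$ so that the $E$-component points along $v$. If that component was $u$ before the step, its new conditional mean length is $\E\norm{u+\xi}$. A standard Gaussian vector in $\R^j$ has mean length at least $\sqrt{j/2}$. Symmetry gives $\E\norm{u+\xi}\ge\E\norm\xi\ge\sqrt{\delta k/2}$. Splitting $\xi$ into its parts along and orthogonal to $u$, Jensen's inequality gives $\E\norm{u+\xi}\ge(\norm u^2+\delta(k-1)/2)^{1/2}$. Jensen's inequality in $u$ finishes the proof of (R2).

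We use (R1) through the next lemma, proved in Appendix~\ref{app:rotation}. It trades a displacement in a direction of large variance for a displacement in directions of small variance. Inverses are taken on the range.

\begin{lemma}\label{lem:rotation}
Let $D,\Gamma$ be diagonal matrices with entries in $[0,t]$, and let $u$ be a coordinate vector with $\Gamma u=0$. Let $x\perp u$, and let $\Delta$ lie in the range of $\Gamma$. There are an orthogonal $Q$ and $\beta\in\R$ such that
\begin{gather*}
 QDQ^*\preceq D+\Gamma+\tfrac t4\,u\otimes u,\qquad Q(x+\beta u)\in x+\Delta+\R u,\\
 |\beta|\le11\sqrt t\,\norm{\Gamma^{-1/2}\Delta}+\norm{\Gamma^{1/2}x}/\sqrt t .
\end{gather*}
\end{lemma}

\begin{proposition}\label{prop:means}
There is a universal $C$ such that, for $y\ge1$, the set $\cK_y(V)$ lies in the closure of $C(\cE(V)+\sqrt y\,V^{1/2}\BB)$.
\end{proposition}

\begin{proof}
By \eqref{eq:truncate} and (R1), we may assume that $V\succ0$ is diagonal on $\R^d$. Choose $D=\diag(\lambda_1\ge\dots\ge\lambda_d)$, with entries that are powers of two, so that $2D\preceq V\preceq4D$. Then $\cK_y(V)\subseteq\cK_y(4D)=2\cK_y(D)$, and $\cE(D),\cE(2D)\subseteq\cE(V)$.

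Fix $m\in\cK_y(D)$. Let $t_k=2^k$ run from $\lambda_d$ to $\lambda_1$. Let $E_k$ be spanned by the coordinates with $\lambda_j\ge t_k$, and put $d_k=\dim E_k$. There are weights $\pi_{jk},\pi_{j\infty}\ge0$, with sums over $j$ at most one, such that
\begin{equation}\label{eq:allocation}
 \frac{m_j^2}{4\lambda_j}\le\sum_k\pi_{jk}d_k\,(1\wedge t_k/\lambda_j)+2y\pi_{j\infty}\qquad\text{for all }j.
\end{equation}
Indeed, the nonnegative vectors dominated by some such right-hand side form a compact convex set. Its support function at $g\ge0$ is $\sum_kd_kG(t_k)+2y\max_jg_j\ge S$. Lemma~\ref{lem:lp} and separation give \eqref{eq:allocation}. We realise the levels below and above $\lambda_j$ separately.

\emph{Lower levels.} Define $x^\uparrow\ge0$ by
\[
 (x_j^\uparrow)^2=\frac18\sum_{k:\ t_k\le\lambda_j,\ d_k\ge2}\pi_{jk}d_kt_k .
\]
Start from $0\in\cE(\frac12\lambda_dI)$ and pass through the matrices $\diag(\lambda_j\wedge t_k)$, adding one level of this sum at a time. Level $k$ changes only the $E_k$-component, and raises its squared norm by at most $(d_k-1)t_k/4$. Rule (R2) with $\delta=t_k/2$ allows this. Hence $x^\uparrow\in\cE(D)$.

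\emph{Higher levels.} Put $Z_j=\sum_{k:\,t_k>\lambda_j}\pi_{jk}d_k$ and $x_j^\downarrow=\sqrt{\lambda_jZ_j}/40$. Let $\gamma_{jk}=\pi_{jk}d_k/Z_j$ if $t_k>\lambda_j$ and $Z_j>0$, and $\gamma_{jk}=0$ otherwise. Define a vector $x^k$ and a diagonal matrix $D^k$ by
\[
 x_j^k=x_j^\downarrow\sum_{i\le k}\gamma_{ji},\qquad
 D^k_{jj}=(\lambda_j\wedge t_k)+\lambda_j\sum_{i\le k}\gamma_{ji}.
\]
We show by induction that $x^k\in\cE(D^k)$, again starting from $0\in\cE(\frac12\lambda_dI)$. Put $t=t_k$, $\Gamma=\diag(\lambda_j\gamma_{jk})$ and $\Delta=x^k-x^{k-1}$. Since $\sum_jZ_j\gamma_{jk}\le d_k$,
\[
 \norm{\Gamma^{-1/2}\Delta}\le\sqrt{d_k}/40,\qquad\norm{\Gamma^{1/2}x^{k-1}}\le t\sqrt{d_k}/40 .
\]
The matrix $D'=D^{k-1}+\frac t4P_{E_k}$ has entries at most $t$. Apply Lemma~\ref{lem:rotation} to $D'$, $\Gamma$, $x^{k-1}$, $\Delta$ and a coordinate vector $u\in E_k$. It gives $\beta^2\le(12/40)^2td_k\le td_k/8$, so $x^{k-1}+\beta u\in\cE(D')$ by (R2). Since $D'+\Gamma+\frac t4u\otimes u\preceq D^k$, rule (R1) and removal of the $u$-coordinate give $x^k\in\cE(D^k)$. At the last level we obtain $x^\downarrow\in\cE(2D)$.

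The omitted levels, with $d_k=1$ and $t_k\le\lambda_j$, concern only $j=1$ and add at most $2$ to the right of \eqref{eq:allocation}. Therefore $|m_j|\le6x_j^\uparrow+80x_j^\downarrow+\sqrt{\lambda_j}\,v_j$ for some $v\ge0$ with $\norm v\le4\sqrt y$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}(b)]
Fix $\theta$. Let $\sigma_\cC$, $\sigma_\cE$ and $\sigma_y$ be the support functions of $\cC(V)$, $\cE(V)$ and $\cK_y(V)$ at $\theta$, and put $v=\norm{V^{1/2}\theta}$. Proposition~\ref{prop:means} gives $\sigma_y\le C(\sigma_\cE+\sqrt y\,v)$. It suffices to prove $\sigma_\cC\ge\max\{\sqrt y\,v,\sigma_\cE/4\}$.

For a martingale and frame as in the definition of $\cE(V)$, put $Z=\ip\theta{O^*M_T}$. If $\PP\{Z>x\}>e^{-y}$, then $\sigma_\cC\ge x$. This follows from equivariance, together with Lemma~\ref{lem:bounded} in the bounded case. A single Gaussian step gives $\sigma_\cC\ge\sqrt y\,v$ when $y_0$ is large. This finishes the proof unless $\sigma_\cE>v$.

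In that case, part (a) gives $\PP\{Z>6\sigma_u\}\le e^{-u}$ for all $u\ge1$. As $\sigma_u\le\sqrt u\,\sigma_1<\infty$, the number $\sigma_\cE$ is finite. As $\sigma_u\le2C\sqrt u\,\sigma_\cE$, we also have $\E Z_+^2\le C'\sigma_\cE^2$ with $C'$ universal. Choose the martingale so that $\E Z\ge\sigma_\cE/2$. By Cauchy--Schwarz, $\PP\{Z>\sigma_\cE/4\}\ge1/(16C')$, which exceeds $e^{-y}$ when $y_0$ is large.
\end{proof}

\subsection{The integral test (Theorem~\ref{thm:test})}\label{sec:proof-test}
For part (a), let $\rho=2^k$, and let $n$ be a crossing time with $\rho\le s(V_n)<2\rho$. Write $\Phi=\Phi(V_n)$. Since $\rho/\lmin(V_n)\le1/\Phi$, we have $R_{n,\rho}^2\ge\Phi-1$. By \eqref{eq:growth}, $\Phi^3/\rho$ is bounded. As $h$ is increasing and $h(u)\ge u^2/2-u^3/6$,
\[
 \rho h(R_{n,\rho}/\sqrt\rho)-\ell_\rho(V_n)\ge\frac\Phi2-\frac12\log\det\big(4V_n/s(V_n)\big)-O(1)\ge-\log w_k-O(1).
\]
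By \eqref{eq:bennett}, such an $n$ exists with probability $O(w_k)$. By Borel--Cantelli, $s(V_n)$ is almost surely bounded over the crossing times. So is $\lmin(V_n)$, which proves (a).

For part (b), we wait for a large excursion while the covariance is isotropic, and then steer the covariance to a spectrum at which the boundary is low. Put $H=200d$. We choose a large constant $a_0$ depending on $d$ and $\Phi$, and then a large $y_*$ depending on $d$ and $a_0$.

\paragraph{Targets}
For each $k$ with $w_k>0$, choose $U_k\in\cD$ with $2^k\le s(U_k)<2^{k+1}$ and $w(U_k)\ge w_k/2$. Suppressing $k$, let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $256\,U_k$. Put $\varphi=\Phi(U_k)$, and define $s$ and $y$ by
\begin{equation}\label{eq:target}
 s=\lambda_d/\varphi,\qquad\varphi=2y+\sum_{j=1}^d\log(\lambda_j/s).
\end{equation}
Then $e^{-y}=w(U_k)$. If $y<y_*$ for only finitely many $k$, discard those. Otherwise keep only those $k$, and increase $\varphi$, maintaining \eqref{eq:target}, until $y=y_*$. We still have $\varphi=O(\lambda_d^{1/4})$, so $s\to\infty$, and we can thin the sequence so that the values of $s$ lie in distinct dyadic intervals of $[1,\infty)$. In either case the targets satisfy $\varphi\ge\Phi(U_k)$, $\varphi\ge2y$, $\varphi=O(\lambda_d^{1/4})$, and the hypotheses of the next lemma, which is proved in Appendix~\ref{app:brownian}.

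\begin{lemma}\label{lem:brownian}
Let $B$ be a standard Brownian motion in $\R^d$. Let the $s_k\ge1$ lie in distinct dyadic intervals, and let $y_k\ge y_*$ satisfy $\sum_ke^{-y_k}=\infty$. Put $x_k=2y_k+d\log y_k+a_0$. Almost surely, for infinitely many $k$ there is $t\in[s_ky_k,e^2s_ky_k]$ with $\norm{B_t}^2=x_kt$.
\end{lemma}

\paragraph{Waiting}
From any state, take Gaussian steps of covariance at most $I$ until the covariance is an integer multiple of $I$, and continue with standard Gaussian steps. At covariance $tI$, the position is $B_t$ plus a random vector that does not depend on $t$. This shift, and rounding $t$ up to an integer, almost surely change the position by $O(\sqrt{\log t})$. In Lemma~\ref{lem:brownian} we have $x_k\log t/t=O(\lambda_d^{-3/4}\log\lambda_d)\to0$. Hence, almost surely, we reach a state $(m_0,tI)$ and a target, of index as large as we wish, with
\[
 sy\le t\le8sy,\qquad\big|\norm{m_0}^2/t-(2y+d\log y+a_0)\big|\le1 .
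\]
Stop at the first such time. For large $y_*$ we have $2y\le\norm{m_0}^2/t\le3y$. Also $t\le4\lambda_d$ and $\norm{m_0}^2\le6\varphi\lambda_d$.

\paragraph{Steering}
At a state $(m,V)$, write $\theta=V^{-1}m$ and $R^2=\ip m\theta$. Consider a step $\pm x$, with a fair sign and $x\perp\theta$. Put $V'=V+x\otimes x$ and $r=\ip x{V^{-1}x}$. Since $V'\theta=m$,
\begin{equation}\label{eq:tangent}
 \theta'=\theta\pm V'^{-1}x,\qquad R'^2=R^2+\frac r{1+r},\qquad\log\det V'=\log\det V+\log(1+r).
\end{equation}
Moreover, $\norm{V'^{-1}x}^2\le\tr V^{-1}-\tr V'^{-1}$.

Set $v=e_d$, and perform the following stage for $j=d-1,\dots,1$ in turn. Take such steps, of a fixed small length, in the invariant plane spanned by $v$ and $e_j$. Stop when the larger eigenvalue on this plane equals $H\lambda_j$, shortening the last step if necessary. Let $v_j$ be a corresponding unit eigenvector, and replace $v$ by a unit vector of the plane orthogonal to $v_j$. Each stage starts with all eigenvalues at most $H\lambda_j$, and it has boundedly many steps because the trace grows linearly. Later stages do not affect $v_j$ or the component of $m$ along it.

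At the end, the eigenvalues are $H\lambda_1,\dots,H\lambda_{d-1}$ and a number $\mu\in[t,H\lambda_1]$, with eigenvector $v$. Since $0\le\log(1+r)-r/(1+r)\le r\log(1+r)$, we can choose the step length at most one and so small that the total increases of $R^2$ and $\log\det V$ differ by at most one. By \eqref{eq:target}, the final state then satisfies
\begin{equation}\label{eq:final}
 R^2=\varphi+a_0+\log(\mu/\lambda_d)+O_d(1).
\end{equation}
We have $-\log\varphi\le\log(\mu/\lambda_d)\le\log H+\varphi$, so $\varphi/2\le R^2\le4\varphi$ for large $y_*$.

It remains to locate $\mu$. By \eqref{eq:tangent}, $\theta$ is a martingale of total variance at most $d/t\le d/(sy)$, and initially $1/(4s)\le\norm\theta^2\le3/s$. For large $y_*$, with conditional probability at least $3/4$ the final state has
\begin{equation}\label{eq:theta}
 1/(8s)\le\norm\theta^2\le4/s .
\end{equation}
After stage $j$, $\E\norm m^2\le6\varphi\lambda_d+dH\lambda_j$. The final state therefore satisfies
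\[
 \E\sum_{j<d}\frac{\ip{v_j}m^2}{H\lambda_j}\le\frac{6d\varphi}H+d^2\le\frac\varphi{16}.
\]
With conditional probability at least $1/2$, this sum is at most $\varphi/4$ and \eqref{eq:theta} holds. On that event $\mu\ip v\theta^2\ge R^2-\varphi/4\ge\varphi/4$, so $\mu\ge\lambda_d/16$. Also $\lmin(V)\le R^2/\norm\theta^2\le32\lambda_d<H\lambda_d$, so $\mu=\lmin(V)\le32\lambda_d$.

On this event, the eigenvalues of $V$ and $U_k$ agree up to factors depending only on $d$. Hence $\Phi(V)\le\varphi+O(1)$, with a constant independent of $a_0$. For large $a_0$, \eqref{eq:final} gives $R^2\ge\Phi(V)+1$. Furthermore $\lmin(V)\ge16\lmin(U_k)$ and $\kappa(V)\le16H\kappa(U_k)$, so $V\in\cD$ for large $k$.

\paragraph{Conclusion}
Alternate waiting and steering forever, with target indices tending to infinity. Then $\lmin(V_n)\to\infty$. Each round succeeds with conditional probability at least $1/2$, so infinitely many do. Lemma~\ref{lem:bounded} gives a martingale with increments bounded by one, with the same covariances and almost surely bounded error. At the successful times the radius changes by $O(\lmin^{-1/2})$, which by \eqref{eq:growth} is $o(\sqrt{\Phi+1}-\sqrt\Phi)$. All but finitely many of them are therefore crossing times.\qed

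\appendix

\section{One-step estimate for Lemma~\ref{lem:negative}}\label{app:negative}
The first three conditions in the lemma are predictable, and if they hold at $n$ they hold at all earlier times. Stop the martingale before the first step at which one fails. Consider an earlier step from $(m,V)$, with increment $X$ and conditional covariance $W$; expectations below are conditional on the past. Put
\[
 D=(V+W+\rho I)^{-1},\qquad\theta=Dm,\qquad S=W^{1/2}DW^{1/2},\qquad v=\ip\theta{W\theta}.
\]
Then $\norm D_\op\le1/\gamma$ and $\norm S_\op\le\epsilon^2$. Since $V+\rho I$ is invertible, so is $I-S$, and $0\prec I-S\preceq(1+\epsilon^2)I$. For either sign of $\rho$,
\begin{align*}
 (V+\rho I)^{-1}&=D+DW^{1/2}(I-S)^{-1}W^{1/2}D,\\
 \ell_\rho(V+W)-\ell_\rho(V)&=-\tfrac12\log\det(I-S)\ge\tfrac12\tr(DW).
\end{align*}
The increment $\Delta L$ of $L_\rho$ therefore satisfies
\[
 \Delta L\le\xi-\frac v{2(1+\epsilon^2)},\qquad\xi=\ip\theta X+\tfrac12\{\ip X{DX}-\tr(DW)\}.
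\]
The variable $\xi$ is centred, and $|\xi|\le2\epsilon$. Since $\E\ip X{DX}^2\le\epsilon^2\tr W/\gamma$,
\[
 \E\xi^2\le(1+\epsilon)v+\frac{1+\epsilon^{-1}}4\,\E\ip X{DX}^2\le(1+\epsilon)v+\frac{\epsilon\tr W}{2\gamma}.
\]
Let $\eta=e^{-4\epsilon}$. Taylor's formula gives $\log\E e^{\eta\xi}\le\frac12\eta^2e^{2\epsilon}\E\xi^2$, and $\eta e^{2\epsilon}(1+\epsilon)\le e^{-\epsilon}\le(1+\epsilon^2)^{-1}$. Hence $\log\E e^{\eta\Delta L}\le\epsilon\tr W/\gamma$. The stopped process $\exp\{\eta L_\rho(M_n,V_n)-\epsilon\tr V_n/\gamma\}$ is thus a nonnegative supermartingale starting at one, and Ville's inequality proves the lemma.\qed

\section{The rotation in Lemma~\ref{lem:rotation}}\label{app:rotation}
If $\Delta=0$, take $Q=I$ and $\beta=0$. Otherwise put $v=\Delta/\norm\Delta$, $a=\sqrt t\,\norm{\Gamma^{-1/2}v}\ge1$ and $\alpha=1/(10a)$. Let $Q$ rotate $u$ towards $v$ through the angle $\alpha$, and fix the orthogonal complement of these two vectors. The inclusion $Q(x+\beta u)\in x+\Delta+\R u$ holds for
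\[
 \beta=\frac{\norm\Delta}{\sin\alpha}+\tan(\alpha/2)\,\ip vx .
\]
The bound on $|\beta|$ follows from $1/\sin\alpha\le11a$ and $|\ip vx|\le a\norm{\Gamma^{1/2}x}/\sqrt t$.

For the operator inequality, work on the range of $\Gamma'=\Gamma+\frac t4u\otimes u$. It is invariant under $D$ and $Q$, and $Q$ is the identity on its complement. Write $Q=I+Z$, so that
\[
 Z=\sin\alpha\,(vu^*-uv^*)-(1-\cos\alpha)(uu^*+vv^*).
\]
The vectors $\sqrt t\,\Gamma'^{-1/2}u$ and $\sqrt t\,\Gamma'^{-1/2}v$ are orthogonal, with norms $2$ and $a$. Therefore
\[
 t\,\norm{\Gamma'^{-1/2}Z\Gamma'^{-1/2}}_\op\le2a\alpha+\tfrac12\alpha^2\max\{4,a^2\}\le\tfrac14 .
\]
Since $ZDZ^*\preceq tZZ^*=-t(Z+Z^*)$,
\[
 QDQ^*-D\preceq Z(D-tI)+(D-tI)Z^*\preceq\Gamma',
\]
where the last step uses that $D-tI$ commutes with $\Gamma'$ and has norm at most $t$.\qed

\section{Brownian excursions for Lemma~\ref{lem:brownian}}\label{app:brownian}
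Group the indices $k$ by the value of $j=\lceil\log(s_ky_k)\rceil$. Each group is finite. List a group in decreasing order of $s_k$, counting from $i=0$. Its $i$th value of $y_k$ is at least $2^{i-3}$ times the smallest one. The sum of $e^{-y_k}$ over the group is thus at most a constant times its largest term. We may therefore keep one index from each group without losing divergence. For that index, let $A_j$ be the event that $\norm{B_t}^2=x_kt$ for some $t\in[e^j,e^{j+1}]\subseteq[s_ky_k,e^2s_ky_k]$.

To bound $\PP(A_j)$ from below, scale to $j=0$ and write $x=x_k$. Let $\mathbb Q$ be the law of Brownian motion with an independent $N(0,xI)$ drift. Its density up to time $t$ is
\[
 (1+tx)^{-d/2}\exp\Big\{\frac{x\norm{B_t}^2}{2(1+tx)}\Big\},
\]
which is at most $x^{-d/2}e^{x/2}$ at the first time that realises $A_0$. Moreover, $\mathbb Q(A_0)\ge\mathbb Q\{\norm{B_1}^2<x,\ \norm{B_e}^2>ex\}$, and the right side tends to $\PP\{e^{-1}<\chi_d^2<1\}>0$ as $x\to\infty$. For large $y_*$, it follows that $p_j=\PP(A_j)$ is at least a constant times $x_k^{d/2}e^{-x_k/2}\ge e^{-a_0/2}e^{-y_k}$. Hence $\sum_jp_j=\infty$.

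The event $A_j$ depends only on the stationary Ornstein--Uhlenbeck process $e^{-u/2}B_{e^u}$ for $u\in[j,j+1]$. Its semigroup contracts centred $L^2$ functions by $e^{-u/2}$ in time $u$. By the Markov property,
\[
 |\operatorname{Cov}(1_{A_i},1_{A_j})|\le e^{-(j-i-1)/2}\sqrt{p_ip_j},\qquad i<j.
\]
The variance of $\sum_{j\le n}1_{A_j}$ is therefore at most a constant times its mean. By Chebyshev's inequality, infinitely many $A_j$ occur almost surely.\qed

\end{document}
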